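# A short proof that squares of pseudorandom graphs contain all bounded-degree spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pavez-Signé proved that if $G$ is an $(n,d,\lambda)$-graph with $d/\lambda\ge C(\Delta)$ and $d$ large, then $G^2$ contains every $n$-vertex tree of maximum degree at most $\Delta$. We give a short deterministic proof, with $C=200\Delta^3$ and no further condition on $d$. It consists of one greedy pass through a tree, followed by a matching. The only results we quote are Hall's theorem and the expander mixing lemma.

## 1. Introduction

An *$(n,d,\lambda)$-graph* is a $d$-regular graph on $n$ vertices whose nontrivial adjacency eigenvalues have absolute value at most $\lambda$. The *square* $G^2$ joins two distinct vertices if their distance in $G$ is at most two.

### Previous results

Alon, Krivelevich and Sudakov [2] asked whether an $(n,d,\lambda)$-graph with $d/\lambda\ge C(\Delta)$ contains every $n$-vertex tree of maximum degree at most $\Delta$. To our knowledge this is still open (see [14]). For paths it follows from the Hamiltonicity theorem of Draganić, Montgomery, Munhá Correia, Pokrovskiy and Sudakov [4]. For general trees, Hyde, Morrison, Müyesser and Pavez-Signé [10], improving on Han and Yang [8], showed that $d/\lambda\ge C(\Delta)\log^3 n$ suffices.

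Krivelevich [11] proved that a large constant ratio $d/\lambda$ makes $G^2$ Hamiltonian, and asked for the analogue for spanning trees. Pavez-Signé [13, Theorem 1.5] answered this question, and we know of no other proof of his theorem. We prove it in the following explicit form.

**Theorem 1.** *Let $\Delta\ge2$. If $G$ is an $(n,d,\lambda)$-graph with $d/\lambda\ge200\Delta^3$, then $G^2$ contains every $n$-vertex tree of maximum degree at most $\Delta$.*

As in [13], we deduce this from a result on trees with many leaves. For $S\subseteq V(G)$, let $N(S)$ be the set of all vertices with a neighbour in $S$. This set may meet $S$.

**Theorem 2.** *Let $\Delta\ge2$ and $m\ge1$ be integers. Let $G$ be an $n$-vertex graph such that*

- **(E1)** *$|N(S)|\ge5\Delta^2|S|$ whenever $|S|<m$;*
- **(E2)** *$|N(S)|>n-m$ whenever $|S|\ge m$.*

*Then $G$ contains every $n$-vertex tree of maximum degree at most $\Delta$ in which at least $20\Delta^2m$ vertices are adjacent to leaves.*

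Theorem 2 also implies the other two theorems of [13]; see Corollary 4.

### What is new

The main contribution is the proof, which is simpler than that of [13] in three ways.

1. **Nothing is reserved in advance.** The proof in [13] sets aside three random "matchmaker" sets, using Chernoff's bound and the local lemma. This uses a lower bound $\lambda=\Omega(\sqrt d)$, so dense graphs are treated separately by the Komlós–Sárközy–Szemerédi theorem. We embed part of the tree first, and only then identify fewer than $m$ vertices that could obstruct the final matching. Each of them needs just one suitable neighbour.

2. **A greedy rule replaces the covering machinery.** The core of [13] is to cover a matchmaker exactly by parents of leaves. It imports three results from Montgomery [12]: a tree-splitting lemma, a lemma on separated sets, and a covering lemma, which is applied repeatedly. We prune deepest branches and put them back one at a time, letting each serve an obstructing vertex if it can. No choice is ever undone. The rule succeeds because our invariant is hereditary: a connection available later was already available earlier.

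3. **There is no case distinction.** One matching of the tree replaces the dichotomy between leaves and bare paths.

The polynomial constant in Theorem 1, and the absence of any regularity assumption in Theorem 2, are by-products.

### Ideas we borrow

Lemma 3 is the extension argument of Friedman and Pippenger [6] and Haxell [9], in a matching form in the spirit of Feldman, Friedman and Pippenger [5]. Connecting two sets by growing trees and discarding the unused parts, and embedding leaves last, are part of the method of Glebov, Johannsen and Krivelevich (see [3, 7, 12]). The use of longer paths as the number of targets falls geometrically comes from [12, 13]. The choice of $B$ in Step 2 is a standard way to isolate non-expanding vertices. Creating leaves by passing to the square is the "spike" idea of [11, 13]. Everything we need from these sources is proved below.

## 2. Safe sets of arcs

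In this section and the next, $G$ satisfies (E1) and (E2), and $D=5\Delta^2$.

An *arc* $v\to w$ is an ordered pair of adjacent vertices of $G$, with *tail* $v$ and *head* $w$. For a set $M$ of arcs, let $H(M)$ be its set of heads, and let $d_M(v)$ be the number of its arcs with tail $v$. Put
$$\sigma_M(S)=|N(S)\setminus H(M)|-\sum_{v\in S}\bigl(D-d_M(v)\bigr).$$
Call $M$ *safe* if its arcs have distinct heads and $\sigma_M(S)\ge0$ whenever $|S|<m$. By (E1), the empty set is safe.

**Lemma 3.** *Let $M$ be safe.*

*(a) Every subset of $M$ is safe.*

*(b) If $|M|\le n-(2D+1)m$ and $v$ is any vertex with $d_M(v)<D$, then $v$ has a neighbour $w\notin H(M)$ such that $M\cup\{v\to w\}$ is safe.*

*Proof.* Adding an arc $v\to w$ with a new head lowers $\sigma(S)$ by one if $v\notin S$ and $w\in N(S)$. Otherwise it leaves $\sigma(S)$ unchanged. This proves (a).

For (b), write $\sigma=\sigma_M$. If $m\le|S|\le2m$, then (E2) gives
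$$\sigma(S)>n-m-|M|-2Dm\ge0.\tag{1}$$
Call $S$ *tight* if $|S|<m$ and $\sigma(S)=0$. The function $\sigma$ is submodular, so tight sets $S,S'$ satisfy $\sigma(S\cup S')+\sigma(S\cap S')\le0$. Both terms are nonnegative, so $\sigma(S\cup S')=0$. By (1), $S\cup S'$ is tight.

Hence the union $Z$ of all tight sets not containing $v$ is tight, and
$$0\le\sigma(Z\cup\{v\})-\sigma(Z)=\bigl|N(\{v\})\setminus(H(M)\cup N(Z))\bigr|-\bigl(D-d_M(v)\bigr).$$
So $v$ has a neighbour $w\notin H(M)\cup N(Z)$. If adding $v\to w$ lowers $\sigma(S)$, then $v\notin S$ and $S\not\subseteq Z$, so $S$ is not tight. Thus $M\cup\{v\to w\}$ is safe. ∎

Let $M$ be safe, let $k\ge1$, and let $y,x$ be any vertices. A *$k$-link from $y$ to $x$ over $M$* is a set $L$ of arcs
$$y\to y_1\to\dots\to y_k,\qquad x\to x_1\to\dots\to x_k$$
such that:

- $y_1,\dots,y_k,x_1,\dots,x_k$ are distinct and lie outside $H(M)$;
- $y_kx_k$ is an edge of $G$;
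- $M\cup L$ is safe.

Lemma 3(a) gives the observation on which the greedy rule rests:
$$\text{a link over }M\text{ is also a link over every subset of }M.\tag{2}$$

## 3. Proof of Theorem 2

Let $T$ be the given tree and $Q$ its set of vertices adjacent to leaves, so $|Q|\ge20\Delta^2m$. Delete one leaf at each vertex of $Q$, and root the resulting tree $T'$ at a vertex of $Q$. Every vertex of $T'$ has at most $\Delta-1$ children. Counting itself, it therefore has at most $\sum_{i=0}^j(\Delta-1)^i\le\Delta^j$ descendants within distance $j$.

Put $b=2\Delta^2$ and $u_k=\lfloor m/b^{k-1}\rfloor$. Let $K$ be the least integer with $b^K>m$, so that $u_1,\dots,u_K\ge1$.

### Step 1. Prune the tree

Start with $T'$. For $k=K,K-1,\dots,1$ in turn, perform the following operation $u_k$ times.

> Take a deepest remaining vertex $q$ of $Q$, and let $a$ be its ancestor at distance $2k$. Delete $a$ and all its remaining descendants. Call the deleted subtree a *branch of type $k$*, with *top* $a$ and *tip* $q$.

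Since $q$ is deepest, the branch contains at most $\Delta^{2k}$ vertices of $Q$. The total number of vertices of $Q$ deleted is thus at most
$$\sum_{k=1}^K u_k\Delta^{2k}\le\Delta^2m\sum_{k\ge1}2^{1-k}=2\Delta^2m.$$
In particular, more than $2\Delta^2m\ge\Delta^{2k}$ vertices of $Q$ remain before each operation. So $q$ has depth greater than $2k$, and $a$ exists and is not the root. The tree $T_0$ left at the end contains at least $3m$ vertices of $Q$.

### Step 2. Embed $T_0$ and find the obstructing vertices

We build an embedding $\varphi$ of $T'$ together with a safe set $M$. The set $M$ only grows, and $H(M)$ is always the current image of $\varphi$.

Use Lemma 3(b) to choose a first arc, and map the root to its head. A *free step* embeds a child of an embedded vertex $t$: add an arc with tail $\varphi(t)$ by Lemma 3(b), and map the child to its head. The bounds (4) below show that free steps are always possible.

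Embed $T_0$ by free steps. Let $A=\varphi(Q\cap V(T_0))$, so $|A|\ge3m$. Let $B\subseteq V(G)$ be a largest set, possibly empty, such that
$$|B|\le2m\quad\text{and}\quad|N(B)\cap A|\le|B|.$$
Then $|B|<m$, since otherwise (E2) would give $|N(B)\cap A|>2m$. Moreover,
$$|N(Y)\cap A|\ge|Y\setminus B|\quad\text{whenever }|Y|<m,\tag{3}$$
since otherwise $B\cup Y$ would contradict the choice of $B$.

We shall give each vertex of $B$ its own neighbour in $\varphi(Q)\setminus A$. Call a vertex of $B$ *waiting* until it has been assigned one.

### Step 3. Put the branches back greedily

Treat the branches in reverse order of deletion, so that type $1$ comes first. Consider a branch of type $k$, with top $a$ and tip $q$. The parent of $a$ is already embedded. Do the following.

1. Embed $a$ by a free step.
2. If there is a $k$-link over the current $M$ from $\varphi(a)$ to some waiting vertex $x$, add one such link to $M$. Map the path from $a$ to $q$ onto
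$$\varphi(a),\,y_1,\dots,y_k,\,x_k,\dots,x_1,$$
and assign to $x$ its neighbour $\varphi(q)=x_1$. If there is no such link, say that the branch *fails*.
3. In either case, embed the rest of the branch by free steps.

Each arc of $M$ with tail $v$ is the first arc, or lies along an embedded tree edge at $v$, or is the single arc $v\to x_1$ added when $v$ stopped waiting. So throughout Steps 2 and 3,
$$d_M(v)\le\Delta+2\le\Delta^2\quad\text{for all }v,\qquad |M|\le|V(T')|\le n-20\Delta^2m.\tag{4}$$
Thus Lemma 3(b) applies at every free step, and all of $T'$ is embedded.

**Claim.** *For $0\le k\le K$, once all branches of type at most $k$ are embedded, fewer than $m/b^k$ vertices are waiting.*

*Proof.* For $k=0$ this says that $|B|<m$. Let $k\ge1$, and consider the moment just after the last branch of type $k$ is embedded. Let $M$ be the current safe set and $X_0$ the set of waiting vertices. Suppose that $s=|X_0|\ge m/b^k$.

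By induction, at most $u_k$ vertices were waiting before the $u_k$ branches of type $k$ were treated. Each branch that did not fail reduced this number by one. Hence $s\le u_k$, and at least $s$ branches of type $k$ failed. Let $Y_0$ consist of the images of the tops of $s$ of them.

For the sake of this argument only, extend $M$ by Lemma 3(b) as follows. For $i=0,\dots,k-1$, add $b$ arcs from each vertex of $Y_i$ and call their set of heads $Y_{i+1}$. Then construct $X_1,\dots,X_k$ from $X_0$ in the same way. The lemma applies throughout, for two reasons.

- We add $2s(b+\dots+b^k)\le4u_kb^k\le8\Delta^2m$ arcs. By (4), the total stays at most $n-12\Delta^2m\le n-(2D+1)m$.
- Apart from $X_0$, the sets $X_i$ and $Y_i$ are pairwise disjoint. So at most $2b$ arcs are added with any given tail, and $\Delta^2+2b=D$.

Now $|Y_k|=|X_k|=sb^k\ge m$, so (E2) gives an edge between $Y_k$ and $X_k$. Follow the new arcs backwards from its two ends. By Lemma 3(a), we obtain a $k$-link over $M$ from some $y\in Y_0$ to some $x\in X_0$.

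By (2), this was already a link when the branch whose top is mapped to $y$ was treated. The vertex $x$ was waiting then too. So that branch did not fail, a contradiction. ∎

Since $b^K>m$, no vertex is waiting at the end. Put $P=\varphi(Q)$. The vertices of $B$ have been assigned distinct neighbours in $P\setminus A$, so (3) gives
$$|N(Y)\cap P|\ge|Y\setminus B|+|Y\cap B|=|Y|\quad\text{whenever }|Y|<m.\tag{5}$$

### Step 4. Attach the leaves

Let $W=V(G)\setminus H(M)$ be the set of unused vertices, so $|W|=|P|$. We check Hall's condition for a set $S\subseteq P$.

If $|S|<m$, then the safety of $M$ and (4) give
$$|N(S)\cap W|\ge(D-\Delta^2)|S|\ge|S|.$$

If $|S|\ge m$, then $Y=W\setminus N(S)$ has fewer than $m$ vertices by (E2). It has no neighbour in $S$, so (5) gives $|Y|\le|P|-|S|$. Hence
$$|N(S)\cap W|=|W|-|Y|\ge|S|.$$

By Hall's theorem, $G$ has a perfect matching between $P$ and $W$. This matching embeds the deleted leaves and completes a copy of $T$. ∎

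## 4. Pseudorandom graphs and their squares

The expander mixing lemma [1] states that any two vertex sets $S,S'$ of an $(n,d,\lambda)$-graph satisfy
$$\Bigl|e(S,S')-\frac dn|S||S'|\Bigr|\le\lambda\sqrt{|S||S'|},$$
where $e(S,S')$ counts the adjacent pairs in $S\times S'$.

**Corollary 4.** *Let $\Delta\ge2$, and let $G$ be an $(n,d,\lambda)$-graph with $d/\lambda\ge10\Delta^2$. Then $G$ contains every $n$-vertex tree of maximum degree at most $\Delta$ in which at least $40\Delta^2\lambda n/d$ vertices are adjacent to leaves.*

In particular, $40\Delta^3\lambda n/d$ leaves suffice. This gives [13, Theorems 1.6 and 4.2].

*Proof.* A graph with an edge has an eigenvalue at most $-1$, so $\lambda\ge1$. Thus $m=\lfloor\lambda n/d\rfloor+1$ is at most $2\lambda n/d$. By Theorem 2, it suffices to check (E1) and (E2) for this $m$.

Suppose $0<|S|<m$, and put $r=|N(S)|/|S|$. Since $|S|\le\lambda n/d$, the mixing lemma gives
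$$d|S|=e(S,N(S))\le\lambda(r+\sqrt r)|S|.$$
So $r+\sqrt r\ge10\Delta^2$, and therefore $r\ge5\Delta^2$.

Suppose $|S|\ge m$, and put $S'=V(G)\setminus N(S)$. Then $e(S,S')=0$, so the mixing lemma gives $|S||S'|\le(\lambda n/d)^2<m^2$. Hence $|S'|<m$. ∎

**Proof of Theorem 1.** Let $T$ be an $n$-vertex tree of maximum degree at most $\Delta$, rooted anywhere. Colouring greedily from the root gives a proper edge-colouring with $\Delta$ colours. So $T$ has a matching $F$ with at least $(n-1)/\Delta$ edges.

For every edge $pc\in F$, where $p$ is the parent of $c$, detach the children of $c$ and make them children of $p$. The result is a tree $\widetilde T$ on the same vertex set, of maximum degree at most $2\Delta$. Every edge of $T$ is an edge of $\widetilde T$ or joins two siblings in $\widetilde T$. Therefore $T\subseteq\widetilde T^{\,2}$.

Since $F$ is a matching, for each $pc\in F$ the vertex $c$ is a leaf of $\widetilde T$ adjacent to $p$, and these vertices $p$ are distinct. As $n>d\ge200\Delta^3\lambda\ge5$, their number is at least
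$$\frac{n-1}{\Delta}\ge\frac{4n}{5\Delta}\ge40(2\Delta)^2\,\frac{\lambda n}{d}.$$
Also $d/\lambda\ge10(2\Delta)^2$. By Corollary 4 with $2\Delta$ in place of $\Delta$, the graph $G$ contains $\widetilde T$. Hence $G^2$ contains $T$. ∎

## References

1. N. Alon and F. R. K. Chung, Explicit construction of linear sized tolerant networks, *Discrete Math.* 72 (1988), 15–19.
2. N. Alon, M. Krivelevich and B. Sudakov, Embedding nearly-spanning bounded degree trees, *Combinatorica* 27 (2007), 629–644.
3. N. Draganić, M. Krivelevich and R. Nenadov, Rolling backwards can move you forward: on embedding problems in sparse expanders, arXiv:2007.08332.
4. N. Draganić, R. Montgomery, D. Munhá Correia, A. Pokrovskiy and B. Sudakov, Hamiltonicity of expanders: optimal bounds and applications, arXiv:2402.06603.
5. P. Feldman, J. Friedman and N. Pippenger, Wide-sense nonblocking networks, *SIAM J. Discrete Math.* 1 (1988), 158–173.
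6. J. Friedman and N. Pippenger, Expanding graphs contain all small trees, *Combinatorica* 7 (1987), 71–76.
7. R. Glebov, *On Hamilton cycles and other spanning structures*, PhD thesis, Freie Universität Berlin, 2013.
8. J. Han and D. Yang, Spanning trees in sparse expanders, arXiv:2211.04758.
9. P. E. Haxell, Tree embeddings, *J. Graph Theory* 36 (2001), 121–130.
10. J. Hyde, N. Morrison, A. Müyesser and M. Pavez-Signé, Spanning trees in pseudorandom graphs via sorting networks, arXiv:2311.03185.
11. M. Krivelevich, Crowns in pseudo-random graphs and Hamilton cycles in their squares, arXiv:2305.08442.
12. R. Montgomery, Spanning trees in random graphs, *Adv. Math.* 356 (2019), 106793.
13. M. Pavez-Signé, Spanning trees in the square of pseudorandom graphs, arXiv:2307.00322.
14. Y. Wang, On the number of distinct spanning trees in pseudorandom graphs, arXiv:2605.12742.
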